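\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp rates and time scales for the inviscid limit in Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate of the inviscid limit on $\T$ for flows with bounded vorticity and bounded forcing. We prove that the best exponent in this rate decays exponentially in time, as it does in Chemin's upper bound. The inviscid limit therefore holds up to times of order $\log\log(1/\nu)$ and, in general, no longer. The loss does not begin at once: for a time inversely proportional to the vorticity, the velocity converges at the rate $\sqrt{\nu t}$ and the vorticity at the rate of the heat equation. Without forcing, we show that the rate $\sqrt\nu$ can fail at a later finite time. The main tool is an instability of wave packets in an alternating, logarithmically large strain.
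\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which solutions of the Navier--Stokes equations
\be\label{nse}
\pa_t\omega^\nu+u^\nu\cdot\na\omega^\nu=\nu\Delta\omega^\nu+g
\ee
approach the Yudovich solution \cite{Yudovich} of the Euler equations
\be\label{eu}
\pa_t\omega+u\cdot\na\omega=g
\ee
on $\T=(\R/2\pi\Z)^2$. The initial vorticity $\omega_0$ and the forcing $g$ are bounded and have mean zero, and $u=\na^\perp\Delta^{-1}\omega$ with $\na^\perp=(-\pa_2,\pa_1)$. Unless stated otherwise, the two equations have the same initial data. We write $\|\cdot\|_p$ for the $L^p$ norm in space.

Constantin, Drivas and Elgindi \cite{CDE} proved that $\omega^\nu\to\omega$ in $L^\infty(0,T;L^p)$ for all finite $p$ and $T$, and deduced the convergence of the vorticity distribution functions. Strong convergence was extended to unbounded vorticity in \cite{CCS,NSW}. The quantitative theory rests on Chemin's estimate \cite{Chemin}, which for vorticity of size one reads
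\be\label{chemin}
\|u^\nu(t)-u(t)\|_2\lesssim \nu^{\frac12e^{-Ct}}.
\ee
The power rates for the vorticity in \cite{CDE,CCS,AH} inherit this deteriorating exponent; see \cite{CCS2} for logarithmic rates. Seis \cite{Seis}, working in the plane, improved \eqref{chemin} by a logarithm and obtained the rate $\sqrt{\nu t}$ for $t\ll1/|\log\nu|$. He suggested that $\sqrt\nu$ should be the true rate at all times. Estimate \eqref{chemin} gives convergence up to times $c\log\log(1/\nu)$. He, Huang and Yang \cite{HHY} recently found an unforced steady state for which the two flows separate at time $C\log(1/\nu)$, and they point out that no example is known to reach $\log\log(1/\nu)$.

We show that, in the setting of \cite{CDE}, the exponential deterioration is real. Since a rate for the vorticity requires some regularity of the data, we let $\mathcal Y$ be the set of pairs $(\omega_0,g)$ such that
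\be\label{class}
\|\omega(t)\|_\infty\le1,\qquad \|g(t)\|_\infty\le1,\qquad |\omega_0|_{BV}\le1,\qquad |g(t)|_{BV}\le1\qquad\text{for all }t\ge0,
\ee
where $\omega$ is the Euler solution. The main result is as follows.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(a)] For all $(\omega_0,g)\in\mathcal Y$, $0<\nu\le c$ and $T\ge1$,
\be\label{upper}
\sup_{0\le t\le T}\|\omega^\nu(t)-\omega(t)\|_2\le CT\,\nu^{e^{-CT}}.
\ee
\item[(b)] For every $0<\nu\le c$ there is a smooth forcing $g$ with $(0,g)\in\mathcal Y$ such that, for all $T\ge1$,
\be\label{lower}
\sup_{0\le t\le T}\|u^\nu(t)-u(t)\|_1\ge c\,\nu^{Ce^{-cT}}.
\ee
\item[(c)] There are a single forcing $g$ with $(0,g)\in\mathcal Y$ and a sequence $\nu_k\to0$ such that \eqref{lower} holds with $\nu=\nu_k$ whenever $1\le T\le k$.
\end{itemize}
\end{thm}

\begin{rem}
Part (a) is essentially known from \cite{Chemin,CDE}. We include a proof that allows forcing and tracks the dependence on $T$. The new statements are (b) and (c). Because $\|u^\nu-u\|_1\le C\|\omega^\nu-\omega\|_1$, they bound from below every $L^p$ norm of the velocity difference and of the vorticity difference. The Sobolev regularity of Yudovich solutions is known to decay only like $1/t$ \cite{BN,DMS}, and one might hope for the same of the exponent in the inviscid limit. Theorem \ref{main} excludes this for forced flows.
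\end{rem}

The theorem and its proof identify how long the convergence in \cite{CDE} lasts.

\begin{cor}\label{time}
There are absolute constants $c,C>0$ such that, for every $p<\infty$, uniformly on $\mathcal Y$,
\[
\lim_{\nu\to0}\ \sup_{0\le t\le c\log\log(1/\nu)}\|\omega^\nu(t)-\omega(t)\|_p=0 .
\]
On the other hand, there are a single smooth forcing $g$ with $(0,g)\in\mathcal Y$, a sequence $\nu_k\to0$ and times $t_k\le C\log\log(1/\nu_k)$ at which
\[
\omega(t_k)=0,\qquad \|u^{\nu_k}(t_k)\|_1\ge c,\qquad \|\omega^{\nu_k}(t_k)\|_2\le1 .
\]
In particular, even the vorticity distribution functions fail to converge at these times.
\end{cor}

For short times, in contrast, nothing is lost. The next result needs no regularity of the data and allows a different initial vorticity $\omega_0^\nu$ in \eqref{nse}. Define
\[
\mathcal M_q(r)=\sup_{|h|\le r}\Big(\|\omega_0(\cdot+h)-\omega_0\|_q+\int_0^T\|g(s,\cdot+h)-g(s)\|_q\,\rmd s\Big).
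\]

\begin{thm}\label{short}
Let $2\le p<q<\infty$, and suppose that $\|\omega(t)\|_\infty,\|\omega^\nu(t)\|_\infty\le\Omega$ on $[0,T]$. There are $c,C>0$, depending only on $p$ and $q$, such that for $t\le\min(T,c/\Omega)$ and $r=\sqrt{\nu t}+\Omega^{-1}\|u_0^\nu-u_0\|_\infty$,
\be\label{shortest}
\|u^\nu(t)-u(t)\|_p\le C\Omega r,\qquad
\|\omega^\nu(t)-\omega(t)\|_p\le\|\omega_0^\nu-\omega_0\|_p+C\mathcal M_q(r).
\ee
\end{thm}

\begin{rem}
Iterating \eqref{shortest} in time recovers the theorem of \cite{CDE}. For equal data the velocity converges at the rate $\sqrt{\nu t}$ on an interval independent of $\nu$. If moreover $\omega_0$ and $g$ lie in $B^s_{q,\infty}$ with $0<s<1$, the vorticity converges at the rate $(\nu t)^{s/2}$. Both bounds in \eqref{shortest} are attained, up to constants, by the shear flows $\omega_0=\cos Nx_1$ with $N\approx(\nu t)^{-1/2}$.
\end{rem}

The restriction to short times cannot be dropped, even in the absence of forcing.

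\begin{thm}\label{unforced}
Let $g=0$. There are $\beta<\frac12$ and an initial vorticity with $\|\omega_0\|_\infty\le1$ such that
\[
\limsup_{\nu\to0}\ \nu^{-\beta}\|u^\nu(10)-u(10)\|_2=\infty .
\]
\end{thm}

Thus the rate suggested in \cite{Seis} is false on the torus. We do not prove that the exponent decays exponentially when $g=0$; that question remains open.

The lower bounds in Theorem \ref{main} come from an instability with arbitrarily large growth rate in flows whose vorticity has size one. As in the example of Bahouri and Chemin \cite{BC}, bounded vorticity in a ball of radius $1/\ell$ can create a strain of size $\log\ell$ near the center. In unit time this strain lowers the frequency of a suitably oriented wave packet by a power of $\ell$, and raises its velocity by the same factor. This is the Orr mechanism. It cannot simply be repeated, because the packet would leave the region of large strain. We instead let the packet act on a weak plane wave, which produces a packet of larger vorticity at a right angle to the first, and then we reverse the strain. This use of a background wave is in the spirit of the echo chains near Couette flow \cite{DM,DZ}. A bounded number of such cycles turns an error of size $\varepsilon$ into one of size $\varepsilon^{3/4}$, after which we start again at a larger scale. The waves are chosen after inspecting the error, and a stopping rule makes any faster growth work in our favor.

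Theorem \ref{short} follows from an iteration of Ovsyannikov type \cite{Ovs} in the scale of $L^p$ spaces, combined with the mollification argument of \cite{CDE}. Theorem \ref{unforced} combines the flow of \cite{BC} with geometric optics \cite{FV,LH}. The idea of placing a high frequency perturbation where the Lagrangian deformation is large appears in \cite{BL}.

\section{Proof}

We write $v=u^\nu-u$ and $\zeta=\omega^\nu-\omega$, so that
\begin{align}
\pa_tv+u^\nu\cdot\na v-\nu\Delta v&=-v\cdot\na u-\na P+\nu\Delta u,\label{veq}\\
\pa_t\zeta+u^\nu\cdot\na\zeta-\nu\Delta\zeta&=-v\cdot\na\omega+\nu\Delta\omega .\label{zeq}
\end{align}
We have $\|v\|_2\le\|\na v\|_2=\|\zeta\|_2$ and, when $u$ is smooth,
\be\label{energy}
\frac{\rmd}{\rmd t}\|v\|_2\le\|\na u\|_\infty\|v\|_2+\nu\|\Delta u\|_2,\qquad
\frac{\rmd}{\rmd t}\|\zeta\|_2\le\|v\cdot\na\omega\|_2+\nu\|\Delta\omega\|_2 .
\ee
We use the following standard facts \cite{MB}. If $\|\omega\|_\infty\le1$, then
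\be\label{CZ}
\|\na u\|_m\le Cm\quad(2\le m<\infty),\qquad \|\na u\|_\infty\le C_\alpha\log(2+\|\omega\|_{C^\alpha})\quad (0<\alpha\le1).
\ee
The second bound also holds on $\R^2$ for $\omega$ supported in the unit ball. Moreover $u$ is log-Lipschitz, and its flow between any two times in $[0,T]$ is H\"older continuous with exponent $e^{-CT}$ and an absolute constant.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Since $\|\zeta\|_\infty\le 3T$, there is $H=CT\geq 1$ with $\|v\|_\infty\le H$ and $\|v\|_2\le H/e$. Let $\nu\le e^{-2}$ and $z=\nu+\|v\|_2^2/H^2$. By \eqref{veq}, \eqref{CZ} and H\"older's inequality, $z'\le C\nu+Cmz^{1-1/m}$ for every $m\ge2$. The choice $m=2\log(1/z)$ gives $z'\le Cz\log(1/z)$. Hence
\[
\|v(t)\|_2\le CT\nu^{\alpha}\quad\text{on }[0,T],\qquad\alpha=e^{-CT},
\]
and we take $C$ so large that the Euler flow is $\alpha$-H\"older. The enstrophy balances for \eqref{nse} and \eqref{eu} give
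\be\label{enst}
\|\zeta(t)\|_2^2\le2\int_0^t\!\!\int g\zeta\,\rmd x\,\rmd s-2\int\omega(t)\zeta(t)\,\rmd x .
\ee
Mollify $\omega_0$ and $g$ at scale $r\le 1$, and let $\theta$ solve the linear transport equation with velocity $u$ and these data. By \eqref{class}, $\|\omega-\theta\|_2\le CT\sqrt r$, $\|\theta\|_\infty\le CT$ and $\|\theta\|_{C^\alpha}\le CT/r$. Mollifying $\theta$ at scale $r^{2/\alpha}$ gives $\tilde\theta$ with $\|\omega-\tilde\theta\|_2\le CT\sqrt r$ and $\|\na\tilde\theta\|_\infty\le CTr^{-2/\alpha}$. In \eqref{enst} we replace $\omega$ by $\tilde\theta$ and $g$ by its mollification, and integrate by parts. This yields
\[
\|\zeta(t)\|_2^2\le CT^2\big(\sqrt r+r^{-2/\alpha}\nu^\alpha\big).
\]
Taking $r=\nu^{\alpha^2/4}$ proves \eqref{upper}.
\end{proof}

For the lower bounds we prescribe a smooth Euler solution $u$, one unit of time after another, and define $g$ by \eqref{eu}. The function $\omega^\nu$ is then the smooth solution of \eqref{nse} with this forcing. Fix a radial $\chi\in C_c^\infty(B_1)$ equal to one on $B_{1/2}$, and a nonnegative $\sigma\in C_c^\infty(0,1)$ with integral one.

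We allow a smooth divergence-free background flow $U$ of mean zero, which will vanish identically except in the proof of (c). We assume that, for some $A\ge1$,
\[
U=0\ \text{ on }B_{1/A},\qquad\|U(t)\|_{C^3}\le A .
\]
A \emph{move at scale $\ell$} on $[t_0,t_0+1]$ is the choice
\[
u(t)=U(t)+\sigma(t-t_0)\na^\perp\Psi,
\]
where $\ell\ge2A$ and $\Psi\in C_c^\infty(B_{1/\ell})$ satisfies
\be\label{move}
\begin{gathered}
\|\Delta\Psi\|_\infty+\|\na^\perp\Psi\cdot\na\Delta\Psi\|_\infty\le c_0,\qquad \|\na^2\Psi\|_\infty\le\tfrac1{10}\log\ell,\\
\|\na^j\Delta\Psi\|_\infty\le\ell^{1.1j}\quad(1\le j\le4).
\end{gathered}
\ee
The move adds $\sigma\Delta\Psi$ to the vorticity and $g_\Psi=\sigma'\Delta\Psi+\sigma^2\na^\perp\Psi\cdot\na\Delta\Psi$ to the forcing. We fix $c_0$ so small that both are bounded by one. Since $\|\na\Psi\|_\infty\le C/\ell$, for large $\ell$ we also have
\be\label{BV}
\|\na g_\Psi\|_1\le C\ell^{-2}(\ell^{1.1}\log\ell+\ell^{1.2})\le\ell^{-1/2}.
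\ee

Let $C_0\ge1$ and $\Gamma\ge C_0+8$ be absolute constants, to be fixed below. We say that $\zeta$ is \emph{concentrated at scale $\ell$} if $\ell^{-\Gamma}\le\|\zeta\|_2\le\ell^{2-\Gamma}$ and there is a real $\theta\in C_c^\infty(B_{1/\ell})$ with
\be\label{conc}
\|\zeta-\theta\|_2\le\tfrac14\|\zeta\|_2,\qquad\|\na\theta\|_\infty\le\ell^{C_0}\|\zeta\|_2 .
\ee
In that case $\frac34\|\zeta\|_2^2\le\int\zeta\theta\le\|v\|_1\|\na\theta\|_\infty$, and therefore
\be\label{vlow}
\|v\|_1\ge\ell^{-2\Gamma}.
\ee

\begin{prop}\label{stage}
The constants $C_0,\Gamma$ and an absolute integer $n$ can be chosen so that the following hold for all $\ell\ge\ell_*(A)$.
\begin{itemize}
\item[(i)] If $\nu=\ell^{-\Gamma}$ and $\|\zeta(t_0)\|_2\le A\nu$, then one move at scale $\ell$ makes $\zeta$ concentrated at scale $\ell$.
\item[(ii)] If $\nu\le\ell^{-\Gamma}$ and $\zeta(t_0)$ is concentrated at scale $\ell^{4/3}$, then at most $n$ moves at scale $\ell$ make $\zeta$ concentrated at scale $\ell$.
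\end{itemize}
\end{prop}

We first deduce the remaining parts of the main result.

\begin{proof}[Proof of Theorem \ref{main}(b),(c) and Corollary \ref{time}]
Put $\ell_j=\nu^{-(3/4)^j/\Gamma}$. Starting at a time $t_*$, apply (i) with $\ell_0$ and then (ii) with $\ell_1,\ell_2,\dots$. By \eqref{vlow}, as long as $\ell_j\ge\ell_*$, we obtain times $s_j$ at which $u=U$ and
\be\label{chain}
s_j\le t_*+1+nj,\qquad\|v(s_j)\|_1\ge\ell_j^{-2\Gamma}=\nu^{2(3/4)^j}.
\ee

For (b), take $U=0$, $A=1$ and $t_*=0$. Continue to the last index $J$ with $\ell_J\ge\ell_*(1)$, and set $u=0$ afterwards. Then $(0,g)\in\mathcal Y$ by \eqref{move} and \eqref{BV}. Also $J\le C\log\log(1/\nu)$ and $\ell_J\le\ell_*(1)^{4/3}$, so $\|v(s_J)\|_1$ is at least an absolute constant. Given $T\ge1$, use \eqref{chain} with $j=\min(J,\lfloor(T-1)/n\rfloor)$ to obtain \eqref{lower}.

The first claim of Corollary \ref{time} follows from \eqref{upper} and interpolation with $\|\zeta\|_\infty\le3T$. For the second, repeat the construction of (b) on consecutive time intervals. Once $u$ has been fixed on $[0,t_*]$, \eqref{energy} gives $\|\zeta(t_*)\|_2\le A'\nu$ with $A'$ independent of $\nu$. Choose $\nu_k<\nu_{k-1}/2$ so small that $\ell_0\ge\ell_*(A')$ and $t_*\le\log\log(1/\nu_k)$. Apply (i) with $A=A'$ and (ii) with $A=1$. The time $t_k=s_J$ has the required properties.

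For (c), fix disjoint balls $\mathcal B_1,\mathcal B_2,\dots$ in $\T$. Suppose that smooth flows $u_i$, with forcings $g_i$, have been built in $\mathcal B_i$ for $i<k$, and that each vanishes for large times. Move the origin to the center of $\mathcal B_k$ and take $U=u_1+\dots+u_{k-1}$. For $\nu=\nu_k$ small enough we can carry out the stages $j\le k$ from $t_*=0$ inside $\mathcal B_k$. This defines $u_k$ and $g_k$, which are supported in $t\le1+nk$ and in a ball of radius $1/\ell_k$. As $\nu_k\to0$ we have $\ell_k\to\infty$, so
\[
\|u_k\|_{L^\infty_{t,x}}+\|g_k\|_{L^1_tL^2_x}+\|\na g_k\|_{L^\infty_tL^1_x}\to0 .
\]
At fixed positive viscosity, the Navier--Stokes velocity depends continuously in $L^\infty_tL^2_x$ on $g\in L^1_tL^2_x$. We can therefore choose $\nu_k\le 2^{-k}$ so small that $\|\na g_k\|_{L^\infty_tL^1_x}\le2^{-k}$, and that for each $i<k$ the addition of $g_k$ changes $u^{\nu_i}-u$ by at most $2^{-k}\nu_i^2$ in $L^\infty(0,1+ni;L^1)$. The supports are disjoint, so $\sum u_k$ is the Yudovich solution with forcing $g=\sum g_k$, and $(0,g)\in\mathcal Y$. For this forcing the lower bound in \eqref{chain} survives with a factor $\frac12$, for $\nu=\nu_k$ and all $j\le k$. This proves (c).
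\end{proof}

The proof of Proposition \ref{stage} uses three lemmas. In all of them $\ell$ is large in terms of $A$, and we shift time so that $t_0=0$. The first says that the error can grow substantially during a move only by becoming concentrated.

\begin{lemma}\label{onemove}
There is an absolute constant $C_0$ such that the following holds. Let $Z=\|\zeta(0)\|_2+\nu\le\ell^{-C_0-2}$. During any move at scale $\ell$ we have $\|\zeta\|_2+\nu\le\ell^{3/2}Z$. If moreover $\|\zeta(1)\|_2\ge Z\log\ell$, then $\zeta(1)$ satisfies \eqref{conc}.
\end{lemma}

\begin{proof}
By \eqref{move}, $\|\na\Delta\Psi\|_2\le C\ell^{0.1}$ and $\|\Delta^2\Psi\|_2\le C\ell^{1.2}$. Hence \eqref{energy} gives first $\|v\|_2\le C_A\ell^{0.2}Z$ and then $\|\zeta\|_2\le C_A\ell^{1.3}Z$. This proves the first claim.

Let $\tilde v$ be the mollification of $v$ at scale $\ell^{-3}$, and solve
\[
\pa_t\theta+\sigma\na^\perp\Psi\cdot\na\theta=\sigma\big(-\tilde v\cdot\na\Delta\Psi+\nu\Delta^2\Psi\big),\qquad\theta(0)=0 .
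\]
Then $\theta$ is supported in $B_{1/\ell}$, has mean zero, and obeys $\|\theta\|_2\le C_A\ell^{1.3}Z$. The source is bounded in $C^2$ by a fixed power of $\ell$ times $Z$. The flow of $\sigma\na^\perp\Psi$ has gradient at most $\ell^{0.1}$, and $\|\na^3\Psi\|_\infty\le C\ell^{2.2}$. Therefore $\|\theta\|_{C^2}\le\ell^{C_0}Z$ for an absolute $C_0$.

With $\omega_U=\na^\perp\cdot U$, the difference $f=\zeta-\theta$ satisfies
\[
\pa_tf+u^\nu\cdot\na f-\nu\Delta f=-v\cdot\na\theta+\nu\Delta\theta-\sigma(v-\tilde v)\cdot\na\Delta\Psi+\nu\Delta\omega_U-v\cdot\na\omega_U .
\]
The first two terms on the right have $L^2$ norm at most $\ell^{C_0+1}Z^2\le Z$. The third is at most $C\ell^{-3}\|\zeta\|_2\ell^{1.1}\le Z$, and the fourth at most $C_AZ$. For the last term, write $v=\na^\perp\Delta^{-1}f+\na^\perp\Delta^{-1}\theta$. Since $\theta$ has mean zero, outside $B_{1/A}$ we have
\[
|\na^\perp\Delta^{-1}\theta|\le C_A\ell^{-1}\|\theta\|_1\le C_A\ell^{-2}\|\theta\|_2\le Z .
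\]
Thus $\frac{\rmd}{\rmd t}\|f\|_2\le C_A(\|f\|_2+Z)$, and so $\|f(1)\|_2\le C_AZ$. The function $\theta(1)$ satisfies \eqref{conc} as soon as $\log\ell\ge4C_A$.
\end{proof}

The second lemma produces a large linear strain by a move.

\begin{lemma}\label{strain}
There is an absolute $\kappa\in(0,0.01]$ such that, with $K=\ell^\kappa$, there are moves at scale $\ell$ for which $\na^\perp\Psi=\pm(\log K)(x_1,-x_2)$ when $|x|\le\frac12\ell^{-1.03}$.
\end{lemma}

\begin{proof}
Let $\lambda=0.01\log\ell$. Fix $\varphi\in C_c^\infty(1,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac54,\frac74]$. On $\R^2$, let
\[
w(x)=\sgn(x_1x_2)\,\varphi\Big(\frac{\log(1/|x_1|)}{\lambda}\Big)\varphi\Big(\frac{\log(1/|x_2|)}{\lambda}\Big),
\]
and let $\psi_0$ be its Newtonian potential. The function $w$ is supported where $e^{-2\lambda}\le|x_1|,|x_2|\le e^{-\lambda}$, and
\[
|x_i\pa_iw|\le C/\lambda,\qquad|\na^jw|\le C_je^{2j\lambda}.
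\]
By \eqref{CZ}, $|\na^2\psi_0|\le C\lambda$. As $\psi_0$ is odd in each variable, the $i$-th component of $\na^\perp\psi_0$ is at most $C\lambda|x_i|$. Consequently $|\na^\perp\psi_0\cdot\na w|\le C$. The strain at the origin is
\[
\Lambda=-\pa_1\pa_2\psi_0(0)=\frac1\pi\int\frac{y_1y_2}{|y|^4}w(y)\,\rmd y\ge c\lambda,
\]
because the integrand is nonnegative and $w=1$ on a fixed sector over at least $c\lambda$ dyadic scales.

The function $h=\psi_0+\Lambda x_1x_2$ is harmonic and $O(\lambda e^{-4\lambda})$ in $B_{e^{-2\lambda}}$. By symmetry it vanishes to fourth order at the origin. With $r=e^{-3\lambda}$, it follows that $|\na^jh|\le C_j\lambda e^{-2\lambda}r^{2-j}$ on $B_r$. Set
\[
\psi=\chi\psi_0-\chi(x/r)h .
\]
Then $\psi=-\Lambda x_1x_2$ on $B_{r/2}$, and $\psi=\psi_0$ for $r\le|x|\le\frac12$. On $B_r$ we have $|\na\psi|\le C\lambda r$ and $|\na^j\Delta\psi|\le C_j\lambda e^{-2\lambda}r^{-j}$. For $|x|\ge\frac12$, all derivatives of $\psi$ are bounded uniformly in $\lambda$. Hence, everywhere,
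\[
|\Delta\psi|+|\na^\perp\psi\cdot\na\Delta\psi|\le C,\qquad|\na^2\psi|\le C\lambda,\qquad|\na^j\Delta\psi|\le C_je^{3j\lambda}.
\]
Take $\Psi(x)=\pm a\ell^{-2}\psi(\ell x)$ with $a=(\log K)/\Lambda\le C\kappa$. For $\kappa$ small this satisfies \eqref{move}.
\end{proof}

We measure the error by testing it against wave packets. Extend $\zeta,v,u,\omega$ periodically to $\R^2$. For a complex Schwartz function $\phi$ write $\ip{\zeta}{\phi}=\int_{\R^2}\zeta\phi$ and $\hat\phi(k)=\int e^{-ik\cdot x}\phi$. Set
\[
\rho=\ell^{-1.05},\qquad\mu=\ell^{1.08},\qquad D_s={\rm diag}(s,1/s),\qquad C_1=2C_0,\qquad C_2=4C_1+1 .
\]
A \emph{packet} of frequency $\eta$ and shape $s\in[1,K]$ is a function $\phi$ with
\[
\hat\phi(k)=\rho\,\alpha\big(\rho D_s(k-\eta)\big),
\]
where the profile $\alpha$ is smooth and supported in the unit ball, with bounds on each derivative that do not depend on $\ell$. Its Fourier support lies within $K/\rho\le\ell^{1.06}$ of $\eta$, and it decays rapidly beyond $|x|=K\rho\le\ell^{-1.04}$. The orthonormal frame $e_1,e_2$ used here and in Lemma \ref{strain} may be rotated at will.

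\begin{lemma}\label{packets}
Suppose that $\|\zeta\|_2+\nu\le Y$ during every possible move at scale $\ell$ on $[0,1]$. Fix $N$ and let $\mathcal E=\ell^{-N}Y+\ell^{C_2}Y^2$. In each case below, given a packet $\phi$ of frequency $\eta$ and shape $s$, there are a move and a packet $\phi'$ of frequency $\xi$ and shape $s'$ such that
\be\label{gain}
|\ip{\zeta(1)}{\phi'}|\ge c\,G\,|\ip{\zeta(0)}{\phi}|-C\mathcal E .
\ee
\[
\begin{array}{c|cc|cc|c}
\text{case}&\eta&s&\xi&s'&G\\ \hline
0&\ \ell^{5/4}\le|\eta|\le\ell^{C_1},\ \ \angle(\eta,e_1)=\pi/4\ &1&\mu e_1&1&\ell^{-7C_1}\\
1&\mu e_1&1&\mu e_1/K&K&1\\
2&\mu e_1/K&K&\mu e_2&K&K^{1/2}\\
3&\mu e_2&K&\mu e_2/K&1&1\\
4&\mu e_2/K&1&\mu e_1&1&K^{1/2}
\end{array}
\]
The constants $c,C$ and the bounds on the profile of $\phi'$ depend only on $A$, $N$ and the bounds on the profile of $\phi$.
\end{lemma}

\begin{proof}
For a time-dependent Schwartz function $\Phi$, equation \eqref{zeq} gives
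\be\label{test}
\frac{\rmd}{\rmd t}\ip{\zeta}{\Phi}=\ip{\zeta}{\pa_t\Phi+u\cdot\na\Phi}+\ip{\omega}{v\cdot\na\Phi+\nu\Delta\Phi}+\ip{\zeta}{v\cdot\na\Phi+\nu\Delta\Phi}.
\ee
Our test functions will share two properties with packets:
\begin{itemize}
\item[(P1)] $|\hat\Phi|\le C$, and $\hat\Phi$ is supported in $|k|\le C\ell^{C_1}$;
\item[(P2)] for every $N'$, $|\na\Phi|+|\na^2\Phi|\le C_{N'}\ell^{-N'}(1+|x|)^{-4}$ when $|x|\ge\frac12\ell^{-1.03}$.
\end{itemize}
By (P1), the periodization of $\Phi$ has $C^2$ norm at most $C\ell^{4C_1}$. So the last term of \eqref{test} is $O(\ell^{C_2}Y^2)$. By (P2), at a cost $O(\ell^{-N}Y)$, we may replace $(u,\omega)$ in \eqref{test} by any pair $(u^0,\omega^0)$ of size $O(\ell(1+|x|))$ that agrees with it for $|x|\le\frac12\ell^{-1.03}$.

\smallskip\noindent\textbf{Step 1: Cases 1 and 3.}
Use Lemma \ref{strain}, with the sign $+$ in case 1 and $-$ in case 3. We take $u^0=\pm\sigma(\log K)(x_1,-x_2)$ and $\omega^0=0$, and let $\Phi(t)$ be $\phi$ transported by $u^0$. Composition with $D_b^{-1}$ turns a packet of frequency $\eta$ and shape $s$ into one of frequency $D_b^{-1}\eta$ and shape $bs$, with the same profile. So $\Phi(t)$ is a packet at all times, and $\phi'=\Phi(1)$ has the stated frequency and shape. By \eqref{test}, $\ip{\zeta(1)}{\phi'}=\ip{\zeta(0)}{\phi}+O(\mathcal E)$.

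\smallskip\noindent\textbf{Step 2: Interaction with a plane wave.}
In cases 0, 2 and 4 put $q=\xi-\eta$. Let $\delta=\ell^{-5C_1}$ in case 0 and $\delta=K^{-1/2}$ otherwise. We consider the moves
\[
\Psi=-a|q|^{-2}\chi(\ell x)w(x),\qquad w\in\{\cos(q\cdot x),\sin(q\cdot x)\},\qquad -\delta\le a\le\delta .
\]
Since $|q|\ge\ell$, we have $|\na^j\Psi|\le C_j\delta|q|^{j-2}$, and \eqref{move} follows. We take $\omega^0=a\sigma w$ and $u^0=a\sigma V$ with $V=-|q|^{-2}\na^\perp w$. The linearized Euler operator at $w$ is $L_w\zeta=-V\cdot\na\zeta-v\cdot\na w$. For the complex wave $w=e^{-iq\cdot x}$ we call it $L_q$, and compute $L_qe^{-ik\cdot x}=m_q(k)e^{-i(k+q)\cdot x}$, where
\be\label{mult}
m_q(k)=(k^\perp\cdot q)\Big(\frac1{|q|^2}-\frac1{|k|^2}\Big)=\frac{\big(k^\perp\cdot(k+q)\big)\big((k-q)\cdot(k+q)\big)}{|k|^2|q|^2}.
\ee
On test functions whose Fourier support avoids $\pm q$, its transpose is given by $\widehat{L_q^*\Phi}(k)=m_q(k)\hat\Phi(k+q)$. The transposes for $\cos(q\cdot x)$ and $\sin(q\cdot x)$ are linear combinations of $L^*_{q}$ and $L^*_{-q}$, and $L_q^*=L^*_{\cos}-iL^*_{\sin}$.

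From \eqref{mult}, $|m_q(\eta)|\approx K$ in cases 2 and 4, and $|m_q(\eta)|\approx\mu^2/|\eta|^2$ in case 0. In all three cases $\delta|m_q(\eta)|\ge cG$. Consider the three factors of \eqref{mult} that depend on $k$. On $|k-\eta|\le\ell^{1.06}$, each differs from its value at $\eta$ by a relative error $O(\ell^{-0.01})$, because $|\eta|,|\xi|\ge\ell^{1.07}$. They are polynomials of degree at most two, so $m_q(\eta)/m_q(k)$ has bounded derivatives of all orders in the variable $\rho D_s(k-\eta)$. Thus
\[
\hat\phi'(k+q)=\frac{m_q(\eta)}{m_q(k)}\hat\phi(k)
\]
defines a packet of frequency $\xi$ and shape $s$, and
\be\label{invert}
L_q^*\phi'=m_q(\eta)\phi .
\ee

Next we check that $(L_w^*)^j\phi'$ satisfies (P1) and (P2), with constants depending on $j$. Its Fourier support lies within $\ell^{1.06}$ of the points $\xi+lq$, $|l|\le j$. The line through these points is at distance $|\eta^\perp\cdot\xi|/|q|\ge\mu/(2K)$ from the line $\R q$. All frequencies that occur therefore satisfy $\mu/(4K)\le|k|\le C_j|q|$ and differ from $\pm q$. In this range \eqref{mult} gives
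\[
|m_{\pm q}(k)|\le C_j\frac{|k\pm q|}{|k|}.
\]
Each product of $j$ multipliers telescopes and is at most $C_jK$. Since $K\rho\le1$, this proves (P1). The multipliers are smooth on the scale $\mu/K\ge K/\rho$. So each of the $2^j$ terms of $(L_w^*)^j\phi'$ is a packet times a power of $\ell$, which proves (P2).

\smallskip\noindent\textbf{Step 3: Choice of the wave.}
Let $\tau(t)=\int_t^1\sigma$, and choose $M$ with $K^{-M/2}\ell^{C_2}\le\ell^{-N}$. This $M$ does not depend on $\ell$. In \eqref{test} take
\[
\Phi(t)=\sum_{j=0}^M\frac{(a\tau(t))^j}{j!}(L_w^*)^j\phi' .
\]
The term $\nu\ip{\omega^0}{\Delta\Phi}$ vanishes, because $\hat\Phi$ vanishes near $\pm q$. Up to $O(\mathcal E)$, the right side of \eqref{test} is therefore
\[
\ip{\zeta}{\pa_t\Phi+a\sigma L_w^*\Phi}=a\sigma\frac{(a\tau)^M}{M!}\ip{\zeta}{(L_w^*)^{M+1}\phi'}=O(\ell^{-N}Y).
\]
Consequently, uniformly in $|a|\le\delta$,
\[
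\ip{\zeta(1)}{\phi'}=P_w(a)+O(\mathcal E),\qquad P_w(a)=\sum_{j=0}^M\frac{a^j}{j!}\ip{\zeta(0)}{(L_w^*)^j\phi'} .
\]
By \eqref{invert}, one of the two choices of $w$ gives $|P_w'(0)|\ge\frac12|m_q(\eta)||\ip{\zeta(0)}{\phi}|$. All norms on polynomials of degree at most $M$ are equivalent, so some $a\in[-\delta,\delta]$ satisfies $|P_w(a)|\ge c_M\delta|P_w'(0)|$. The move with this $w$ and $a$ gives \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stage}]
We set $C_3=9C_1+1$, $\Gamma=2(C_2+C_3)$ and $N=\Gamma+C_3$.

\smallskip\noindent\textbf{Step 1: Viscosity creates the first error.}
For (i), use the move $\Psi=\ell^{-8/3}\chi(\ell x)$. Then $\|\Delta^2\Psi\|_2=c_1\ell^{1/3}$ with $c_1>0$, and
\[
\|v\cdot\na\Delta\Psi\|_2\le\|v\|_4\|\na\Delta\Psi\|_4\le C\ell^{-1/6}\|\zeta\|_2 .
\]
By \eqref{energy}, $\|\zeta\|_2\le C_A\nu\ell^{1/3}$ during the move. Test \eqref{zeq} with $\phi=\Delta^2\Psi/\|\Delta^2\Psi\|_2$, for which
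\[
\|u^\nu\cdot\na\phi\|_2+\nu\|\Delta\phi\|_2\le C\ell^{-2/3}+C\ell^2(\|v\|_2+\nu)\le\ell^{-1/6}.
\]
We get $\int\zeta(1)\phi\ge c_1\nu\ell^{1/3}-C_A\nu\ell^{1/6}$. So $\|\zeta(1)\|_2\ge(A+1)\nu\log\ell$, and Lemma \ref{onemove} gives (i).

\smallskip\noindent\textbf{Step 2: A concentrated error is seen by a packet.}
We turn to (ii). Let $\theta$ be as in \eqref{conc} at scale $\ell^{4/3}$, regarded as a compactly supported function on $\R^2$. Then $\|\theta\|_1\le C\ell^{-4/3}\|\zeta(0)\|_2$. Take a nonnegative $\gamma\in C_c^\infty(B_1)$ whose integer translates sum to one. For $\eta\in\rho^{-1}\Z^2$ with $\ell^{5/4}\le|\eta|\le\ell^{C_1}$, define
\[
\hat\phi_\eta(k)=\rho\,\gamma(\rho(k-\eta))\,\hat\theta(k)/\|\theta\|_1 .
\]
Since $|\na^j\hat\theta|\le C_j\ell^{-4j/3}\|\theta\|_1$ and $\ell^{-4/3}\le\rho$, each $\phi_\eta$ is a packet of shape $1$, with absolute bounds on its profile. By Parseval's identity, the periodization of $\theta^\sharp=\rho^{-1}\|\theta\|_1\sum_\eta\phi_\eta$ differs from $\theta$ in $L^2(\T)$ by at most
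\[
C\ell^{5/4}\|\theta\|_1+C\ell^{-C_1}\|\na\theta\|_2\le C\ell^{-1/12}\|\zeta(0)\|_2 .
\]
Thus $|\ip{\zeta(0)}{\theta^\sharp}|\ge\frac12\|\zeta(0)\|_2^2$. There are at most $\ell^{2C_1}$ values of $\eta$, and $\rho^{-1}\|\theta\|_1\le\|\zeta(0)\|_2$. So for one of them
\be\label{seen}
|\ip{\zeta(0)}{\phi_\eta}|\ge\tfrac12\ell^{-2C_1}\|\zeta(0)\|_2\ge\tfrac12\ell^{-2C_1-4\Gamma/3}.
\ee
Rotate the frame so that $\eta$ makes the angle $\pi/4$ with $e_1$. Packets of shape $1$ remain packets under rotation.

\smallskip\noindent\textbf{Step 3: Amplification and stopping.}
Let $n'=\lceil2(C_3+2\Gamma)/\kappa\rceil$ and $n=4n'+1$. Starting with $\phi_\eta$, apply case 0 of Lemma \ref{packets} once, and then the cycle of cases $1,2,3,4$ a total of $n'$ times. Stop, however, after the first move $i\ge1$ for which
\be\label{stop}
\|\zeta(i)\|_2>(2\log\ell)^i\ell^{-\Gamma}.
\ee
Initially $\|\zeta(0)\|_2\le\ell^{4(2-\Gamma)/3}\le\ell^{-\Gamma}$. Hence each move $i\le n$ that we perform starts with
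\[
Z=\|\zeta(i-1)\|_2+\nu\le2(2\log\ell)^{i-1}\ell^{-\Gamma}.
\]
By Lemma \ref{onemove}, the hypothesis of Lemma \ref{packets} holds with $Y=\ell^{2-\Gamma}$. If we stop at move $i$, then $\ell^{-\Gamma}\le\|\zeta(i)\|_2\le Y$ and $\|\zeta(i)\|_2\ge Z\log\ell$. By Lemma \ref{onemove} again, $\zeta(i)$ is concentrated at scale $\ell$.

It remains to show that we do stop. Suppose not. Our choice of $\Gamma$ and $N$ gives $\mathcal E\le\ell^{-C_3-4\Gamma/3-1}$. Since $n$ is an absolute constant, the constants in the $n$ applications of \eqref{gain} are independent of $\ell$. By \eqref{seen} and case 0, after the first move the pairing of $\zeta$ with the current packet has modulus at least $\ell^{-C_3-4\Gamma/3}$. From then on the error $C\mathcal E$ is negligible in \eqref{gain}, and each cycle multiplies this lower bound by at least $cK\ge K^{1/2}$. After $n'$ cycles the pairing exceeds one. But by (P1) it is at most $\ell^{C_2}Y<1$, a contradiction.
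\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
We use the following form of Ovsyannikov's argument.

\begin{lemma}\label{ovs}
Let $2\le p<q<\infty$ and $\epsilon=1/p-1/q$. Suppose that $S(t,s)$ are linear contractions on each $L^a$, $p\le a\le q$, and that the linear operators $\mathcal A(s)$ satisfy
\[
\|\mathcal A(s)f\|_a\le\frac{L}{1/a-1/b}\|f\|_b,\qquad p\le a<b\le q .
\]
If $f,f_0\in L^\infty_tL^q_x$ and $f(t)=f_0(t)+\int_0^tS(t,s)\mathcal A(s)f(s)\,\rmd s$, then $\|f(t)\|_p\le2\sup_{s\le t}\|f_0(s)\|_q$ for $t\le\epsilon/(2eL)$.
\end{lemma}

\begin{proof}
Write the equation as $f=f_0+\mathcal Tf$. Dividing $[1/q,1/p]$ into $k$ equal parts gives, for any $h$,
\[
\|\mathcal T^kh(t)\|_p\le\frac{(Ltk/\epsilon)^k}{k!}\sup_{s\le t}\|h(s)\|_q\le2^{-k}\sup_{s\le t}\|h(s)\|_q .
\]
Let $k\to\infty$ in $f=\sum_{j<k}\mathcal T^jf_0+\mathcal T^kf$.
\end{proof}

Since ${\rm div}(u^\nu\cdot\na v)={\rm div}(v\cdot\na u^\nu)$, the right side of \eqref{veq} equals $\mathcal Av+\nu\Delta u$, where
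\[
\mathcal Af=-f\cdot\na u+\na\Delta^{-1}{\rm div}\big(f\cdot\na(u+u^\nu)\big).
\]
By \eqref{CZ}, H\"older's inequality and the boundedness of Riesz transforms, Lemma \ref{ovs} applies with $L=C_q\Omega$. Here $S$ is the solution operator of $\pa_t+u^\nu\cdot\na-\nu\Delta$, and $f_0$ solves the same equation with source $\nu\Delta u$ and data $v(0)$.

If a scalar $h$ solves $\pa_th+u^\nu\cdot\na h-\nu\Delta h=\nu\,{\rm div}F$, then multiplying by $|h|^{q-2}h$ and using Young's inequality gives
\be\label{divsource}
\frac{\rmd}{\rmd t}\|h\|_q^2\le\frac{(q-1)\nu}{2}\|F\|_q^2 .
\ee
So $\|f_0(t)\|_q\le C\Omega r$. This proves the first bound in \eqref{shortest}, for every finite exponent $p\geq 2$.

For the second bound fix $t$, and mollify $\omega_0$ and $g$ at scale $r$. As in \cite{CDE}, let $\theta$ and $\theta^\nu$ solve the linear versions of \eqref{eu} and \eqref{nse}, with velocities $u$ and $u^\nu$, both with these mollified data. Then
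\[
\|\omega-\theta\|_p+\|\omega^\nu-\theta^\nu\|_p\le\|\omega_0^\nu-\omega_0\|_p+C\mathcal M_q(r).
\]
Choose $p_1\in(p,q)$ and let $1/p_2=1/p-1/p_1$. The gradients of the mollified data are bounded by $C\mathcal M_q(r)/r$, in $L^q$ and $L^1_tL^q_x$ respectively. Apply Lemma \ref{ovs} to $\na\theta$, with $\mathcal Af=-(\na u)^Tf$ and $S$ the transport by $u$; we do this first for a mollification of $u$ and then pass to the limit. This gives $\|\na\theta\|_{p_1}\le C\mathcal M_q(r)/r$ up to time $c/\Omega$. The difference $h=\theta^\nu-\theta$ vanishes initially and solves
\[
\pa_th+u^\nu\cdot\na h-\nu\Delta h=-v\cdot\na\theta+\nu\Delta\theta .
\]
By \eqref{divsource} and the velocity bound in $L^{p_2}$,
\[
\|h(t)\|_p\le\int_0^t\|v\|_{p_2}\|\na\theta\|_{p_1}\rmd s+C\sqrt{\nu t}\,\sup_{s\le t}\|\na\theta\|_p\le C(\Omega t+1)\mathcal M_q(r).
\]
Since $\Omega t\le c$, the proof is complete.
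\end{proof}

\begin{proof}[Proof of Theorem \ref{unforced}]
Let $\mathcal X$ be the set of vorticities that are odd in each variable and bounded by one. It is complete in the $L^2$ metric. For fixed $\nu$, the quantity $F_\nu(\omega_0)=\|u^\nu(10)-u(10)\|_2$ is continuous on $\mathcal X$. By Baire's theorem, it suffices to find an absolute $\beta'<\frac12$ such that every open subset of $\mathcal X$ contains data with $F_\nu\ge\nu^{\beta'}$ for arbitrarily small $\nu$. Any $\beta\in(\beta',\frac12)$ then works.

Every open subset contains some $\omega_1$ with $\|\omega_1\|_\infty<1$ that equals $\frac12\sgn(x_1x_2)$ near the origin. Below, $r$ is small in terms of $\omega_1$, and all exponents of $r$ are absolute.

\smallskip\noindent\textbf{Step 1: Large deformation.}
The Euler flow $X_t$ with data $\omega_1$ preserves the axes. So the vorticity equals $\frac12\sgn(x_1x_2)$ in a fixed ball for $t\le10$. In polar coordinates,
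\[
\Delta\big(\tfrac1\pi x_1x_2\log|x|\big)=\tfrac2\pi\sin2\vartheta,
\]
which is the resonant Fourier mode of $\frac12\sgn(\sin2\vartheta)$. The remaining modes are the Laplacian of $|x|^2H(\vartheta)$ for some $H\in W^{2,\infty}$. Near the origin the stream function therefore differs from $\frac1\pi x_1x_2\log|x|$ by a function with bounded second derivatives that is odd in each variable. As in \cite{BC}, we obtain
\[
u_1=x_1\big(\tfrac1\pi\log\tfrac1{|x|}+O(1)\big),\qquad u_2=-x_2\big(\tfrac1\pi\log\tfrac1{|x|}+O(1)\big).
\]
A trajectory from $(r,x_2)$ with $0<x_2<r^{1/4}$ stays near the origin for $t\le10$. Its first coordinate increases and its second decreases. While the first is below $r^{1/4}$, its logarithm grows at a rate at least $\frac1{4\pi}\log\frac1r-O(1)$. Since $3\pi<10$, the first coordinate of $X_{10}(r,x_2)$ is at least $r^{1/4}$.

Mollify $\omega_1$ with a radial kernel at scale $r^m$, and let $\bar\omega,\bar u,\bar X$ be the resulting smooth solution and its flow. The argument for Theorem \ref{main}(a) bounds the $L^2$ distance of the two velocities by a fixed power of their initial distance. By interpolation and the log-Lipschitz bound, $|\bar X_t-X_t|\le r$ if $m$ is a large absolute constant. The H\"older continuity of the flow and \eqref{CZ} give $\|\na\bar u\|_\infty\le C\log(1/r)$. Consequently each derivative of $\bar u$, $\bar X_t$ and $\bar X_t^{-1}$ is bounded by a power of $1/r$.

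Let $S(t,\cdot)$ be the first component of $\bar X_{10}\circ\bar X_t^{-1}$, lifted to $\R^2$. It is transported by $\bar u$, odd in $x_1$ and even in $x_2$. Also $S(10,x)=x_1$ and $r^C\le|\na S|\le r^{-C}$. On the rectangle $R=(0,r)\times(\frac12r^{1/4},r^{1/4})$, the function $S(0,\cdot)$ rises from $0$ to at least $\frac12r^{1/4}$ along each horizontal segment. Hence $\int_R|\na S(0)|^2\ge\frac18r^{-1/4}$. By a dyadic decomposition there is $G\in[1,r^{-C}]$ such that
\be\label{levelset}
G^2|E|\ge r^{-1/5},\qquad E=\{x\in R:|\na S(0,x)|\ge G\}.
\ee

\smallskip\noindent\textbf{Step 2: A wave that viscosity damps.}
Let $N$ be a large integer, $\nu=(NG)^{-2}$ and $a=1/\log(1/r)$. Choose a smooth odd periodic function $b_0(x_2)$ with $|b_0|\le1$, equal to one on $[\frac12r^{1/4},r^{1/4}]$, whose derivatives are bounded by powers of $1/r$. For $\nu'\in\{0,\nu\}$ define
\[
\pa_tb^{\nu'}+\bar u\cdot\na b^{\nu'}=-\nu'N^2|\na S|^2b^{\nu'},\quad b^{\nu'}(0)=b_0,\qquad
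w^{\nu'}=-\na^\perp\Big(\frac{a\,b^{\nu'}\sin NS}{N^2|\na S|^2}\Big).
\]
Since $\nu N^2\le1$, the derivatives of $b^{\nu'}$ are bounded by powers of $1/r$, uniformly in $N$. The curl of $w^{\nu'}$ is $ab^{\nu'}\sin NS+O(N^{-1}r^{-C})$. Take $\omega_0$ to be the curl of $\bar u(0)+w^0(0)$, noting that $w^0(0)=w^\nu(0)$. If $N$ is a large enough power of $1/r$, then $\omega_0\in\mathcal X$, $\omega_0\to\omega_1$ in $L^2$ as $r\to0$, and $\|\na w^{\nu'}\|_\infty\le1$.

Insert $\bar u+w^{\nu'}$ into the vorticity equation with viscosity $\nu'$. The terms of order one cancel by the equation for $b^{\nu'}$. The other terms linear in $w^{\nu'}$ have the form $N^{-1}fe^{\pm iNS}$ with $\|f\|_{C^1}\le r^{-C}$. One integration by parts shows that they are $O(N^{-2}r^{-C})$ in $H^{-1}$. So is $\nu'\Delta\bar\omega$. The quadratic term is the curl of $w^{\nu'}\cdot\na w^{\nu'}$, and this field is $O(N^{-2}r^{-C})$ because $w^{\nu'}$ is orthogonal to $\na S$ at leading order. Since $\|\na(\bar u+w^{\nu'})\|_\infty\le C\log(1/r)$, the energy estimate shows that the true solutions with data $\omega_0$ satisfy
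\[
\|u(10)-\bar u(10)-w^0(10)\|_2+\|u^\nu(10)-\bar u(10)-w^\nu(10)\|_2\le N^{-2}r^{-C}.
\]

Along trajectories, $\log|\na S|$ changes at a rate at most $C\log(1/r)$. On those that start in $E$ we therefore have $\nu N^2\int_0^{10}|\na S|^2\rmd t\ge ca$. So $b^0(10)-b^\nu(10)\ge ca$ on $\bar X_{10}(E)$, a set of measure $|E|$. At time $10$ the second component of $w^\nu-w^0$ is
\[
aN^{-1}(b^0-b^\nu)\cos Nx_1+O(N^{-2}r^{-C}).
\]
Averaging $\cos^2Nx_1$ by one more integration by parts, we conclude that
\[
F_\nu(\omega_0)\ge ca^2N^{-1}|E|^{1/2}-N^{-3/2}r^{-C}.
\]
Take $N=\lceil r^{-C'}\rceil$ with $C'$ a large absolute constant, so that the last term is negligible. Using $N^{-1}=G\sqrt\nu$ and \eqref{levelset}, we get $F_\nu(\omega_0)\ge r^{-1/11}\sqrt\nu$. Finally $r^{C''}\le\nu\le r$ for an absolute $C''$, so we may take $\beta'=\frac12-\frac1{11C''}$.
\end{proof}

\section{Discussion}

Let $\beta(T)$ be the supremum of the exponents $\beta$ such that $\sup_{t\le T}\|u^\nu-u\|_2=O(\nu^\beta)$ for every flow with $\|\omega\|_\infty\le1$ and $\|g\|_\infty\le1$. The results above show that
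\[
\beta(T)=\tfrac12\quad\text{for }T\le c,\qquad\qquad e^{-CT}\le\beta(T)\le Ce^{-cT}\quad\text{for }T\ge1 .
\]
We have not tried to optimize the constants. The exponential law is known to be sharp for the H\"older regularity of trajectories \cite{BC}, where a single hyperbolic point is responsible. Theorem \ref{main} shows that it also governs the inviscid limit in integral norms. Here the mechanism is nonlinear and nonlocal: the error is repeatedly transferred to new vorticity, and from small scales to larger ones.

The forcing in our examples is bounded and has bounded variation, and in Corollary \ref{time} it is smooth and independent of $\nu$. It has two roles. It reverses the strain, and it inserts and removes the plane waves. To do without it, one would have to store both in the initial vorticity and control their effect at all other times. We have not achieved this. For $g=0$, Theorems \ref{short} and \ref{unforced} show that the best exponent equals $\frac12$ at first and is strictly smaller by time $10$. Whether it tends to zero is open. So is the shortest possible separation time for unforced flows, which lies between $\log\log(1/\nu)$ and the time $\log(1/\nu)$ of \cite{HHY}.

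\end{document}
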